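\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\newcommand{\unit}{^{(0)}}
\newcommand{\inv}{^{-1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Lb}{\mathscr{L}}
\newcommand{\Wb}{\mathscr{W}}
\newcommand{\Zb}{\mathscr{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[The Brauer semigroup and sums of squares]{An elementary proof of
the symmetric imprimitivity theorem for the Brauer semigroup of a groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brown and Goehle proved that equivalent groupoids have isomorphic Brauer
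semigroups, and that corresponding classes have Morita equivalent full
crossed products.  We give a short proof of their theorem.  The
isomorphism comes from point-set topology, and the Morita equivalence
comes from rewriting a convolution square as a finite sum of squares.  The
proof uses neither Renault's equivalence theorem nor his disintegration
theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Raeburn's symmetric imprimitivity theorem \cite{Rae88} produces Morita
equivalent crossed products from a pair of commuting free and proper group
actions.  It was recast as an isomorphism of equivariant Brauer groups in
\cite{KRW96}, and of equivariant Brauer semigroups in \cite{aHRW00}.  In
another direction, equivalent groupoids were shown in \cite{KMRW98} to
have isomorphic Brauer groups.  Brown and Goehle \cite{BG} brought these
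results together.  They attach a Brauer semigroup $S(E)$ to each groupoid
$E$ and prove that a $(G,H)$-equivalence $X$ yields isomorphisms
\[
S(H)\cong S(G\ltimes X\rtimes H)\cong S(G)
\]
which respect the Morita equivalence classes of the full crossed products.

The proof in \cite{BG} uses the generalized fixed point algebras of
\cite{Bro12} and a description of their spectra, the amenability of proper
groupoids, the iterated crossed product theorem of \cite{BGW}, and
Renault's equivalence theorem for crossed products \cite{MW08}.  A more
direct route is known: one can transport dynamical systems by forming
quotient bundles, as in \cite{KMRW98}, and then apply the equivalence
theorem, as in \cite[Sections~9.1 and~9.2]{MW08}.  This leaves the analysis
inside the equivalence theorem.  Its proof requires specially constructed
approximate identities, to see that the inner products are positive and
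full, and the disintegration theorem, to see that the actions are bounded.
Linking groupoids remove the need for disintegration for reduced groupoid
algebras, but the treatment of the full algebras in \cite{SW} still
depends on it.  Disintegration has since been reproved and extended in
\cite{BHM1,BHM2}, and it remains a substantial theorem.

Our goal is to prove the whole of the theorem of Brown and Goehle
(Theorem~\ref{thm main}) without any of this machinery.  The argument
rests on one observation.  Let $e$ be a projection acting on a normed
$*$-algebra $\CC$, and suppose that for a dense set of $F$ we can write
\[
F^*F=F_1^*F_1+\dots+F_n^*F_n\quad\text{with } F_l\in e\CC.
\]
Then the enveloping $C^*$-algebra of $e\CC e$ is a full corner in that of
$\CC$ (Proposition~\ref{prop corner}).  The identity gives positivity and
fullness together, and boundedness is automatic because $\CC$ is normed.
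Now $G\ltimes X\rtimes H$ is the blow-up of $H$ along $X\to H\unit$, and
for a blow-up the identity is obtained by taking the square root of a
scalar matrix (Lemma~\ref{lem squares}).

Most of the ingredients have a history.  Our construction of the
isomorphism is a compressed form of the quotient construction of
\cite{KMRW98} and of Le Gall's treatment of blow-ups \cite{LeG99}; see
also \cite{Par}.  The plan of exhibiting two algebras as corners in a
third is that of \cite{Com84} for linking algebras and of \cite{Par,SW}
for linking groupoids.  It was recently carried out for the full
$L^p$-operator algebras of \'etale groupoids in \cite{CDW}.
Proposition~\ref{prop corner} is a form of Rieffel induction \cite{Rie74},
and related results on $C^*$-seminorms appear in \cite{AF}.  Factoring a
Gram matrix is the usual way to show that an interior tensor product of
Hilbert modules has a positive inner product \cite[Chapter~4]{Lan95}, and
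finite sums of squares are used for \'etale correspondences in \cite{AKM}.
What we have not found elsewhere is that, after passing to a blow-up,
these devices replace the equivalence and disintegration theorems for
arbitrary Haar systems and coefficients.

Section~\ref{sec prelim} fixes notation and lists the standard facts that
we use.  The result on corners is proved in Section~\ref{sec corner}.  In
Section~\ref{sec brauer} we recall the definition of $S(E)$ and show that
the Morita equivalence class of a crossed product depends only on the class
of the system in $S(E)$.  The main theorem is stated and proved in
Section~\ref{sec main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec prelim}

Groupoids, equivalences and the base spaces of bundles are second
countable, locally compact and Hausdorff.  No such assumption is made on
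the total spaces of bundles.  We write $P*Q$ for the fibred product of two
spaces over a common base.

\begin{lem}
\label{lem open}
If $f:P\to T$ is a continuous open surjection of topological spaces and
$g:Q\to T$ is continuous, then the projection $P*Q\to Q$ is a continuous
open surjection.  In particular, a map defined on $Q$ is continuous
whenever its composition with this projection is.
\end{lem}

\begin{proof}
The projection sends $(U\times V)\cap(P*Q)$ onto $V\cap g\inv(f(U))$.
\end{proof}

\subsection{Upper semicontinuous bundles}

By a \emph{Banach bundle} over $T$ we always mean an upper semicontinuous
one \cite[Definition~3.1]{MW08}.  This is a continuous surjection
$p:\Zb\to T$, with Banach space fibres $Z(t)$, such that
\begin{enumerate}
\item[(a)] addition and multiplication by each scalar are continuous,
\item[(b)] $p$ is open,
\item[(c)] the sets $\{z:\|z\|<\epsilon\}$ are open, and
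\item[(d)] each neighborhood of $0_t$ contains a \emph{tube}
$\{z:p(z)\in U,\ \|z\|<\epsilon\}$ over some neighborhood $U$ of $t$.
\end{enumerate}
In a \emph{$C^*$-bundle} the fibres are $C^*$-algebras, and the product
and involution are continuous as well.  Roman letters denote section
spaces, so that $Z=\Gamma_0(T,\Zb)$.  We identify $C^*$-bundles with
$C_0(T)$-algebras in this way \cite[Theorem~C.26]{Wil07}.  We need three
standard facts.
\begin{enumerate}
\item[(B1)] Every point of $\Zb$ is a value of some section in
$\Gamma_c(T,\Zb)$ \cite[Proposition~A.5]{MW08Fell}.
\item[(B2)] A $C_0(T)$-submodule of $Z$ whose values are dense in every
fibre is dense in $Z$.  (This is \cite[Proposition~C.24]{Wil07}, whose
partition of unity proof applies to all Banach bundles.)
\item[(B3)] Two $C^*$-bundle topologies on the same family of fibres
coincide if some $*$-algebra of sections, with values dense in every
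fibre, is continuous for both \cite[Theorem~C.25]{Wil07}.
\end{enumerate}

Let $q:Y\to T$ be a continuous open surjection.  The pull-back
$q^*\Zb:=Y*\Zb$ is a Banach bundle over $Y$, and a $C^*$-bundle if $\Zb$
is one.  Its section space is denoted $q^*Z$.

\begin{lem}
\label{lem separable}
The space $q^*Z$ is separable if and only if $Z$ is.
\end{lem}

\begin{proof}
By (B1) and (B2), the set
$\Sigma=\{\phi\cdot(z\circ q):\phi\in C_0(Y),\ z\in Z\}$ has dense span in
$q^*Z$.  Hence $q^*Z$ is separable if $Z$ is.  Conversely, if $q^*Z$ is
separable then $\Sigma$ contains a dense sequence
$\phi_n\cdot(z_n\circ q)$.  Evaluating at a point of $q\inv(t)$ shows that
the $z_n(t)$ have dense span in $Z(t)$.  By (B2), the separable set
$\bigcup_n C_0(T)\cdot z_n$ has dense span in $Z$.
\end{proof}

\subsection{Groupoids}

Let $E$ be a groupoid.  An \emph{$E$-space} is any topological space with
a continuous map $p$ to $E\unit$ and a continuous left action of $E$.  An
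\emph{$E$-map} is a continuous, fibre preserving, equivariant map.  Fibred
products of $E$-spaces carry the diagonal action.  An \emph{$E$-bundle} is
a Banach bundle over $E\unit$, with separable section space, on which $E$
acts continuously by linear isometries.  If $\A$ is an $E$-bundle and a
$C^*$-bundle, and the action $\alpha$ is by $*$-isomorphisms, then
$(A,\alpha)$ is an \emph{$E$-dynamical system}.

The norm of a \emph{normed $*$-algebra} $\CC$ is assumed to be
submultiplicative and $*$-invariant.  We write $C^*(\CC)$ for the
Hausdorff completion of $\CC$ in the seminorm $\sup_\pi\|\pi(F)\|$, where
$\pi$ ranges over the contractive $*$-representations of $\CC$ on Hilbert
space.

Suppose that $E$ has a Haar system $\{\lambda^u\}$ and that $(A,\alpha)$
is an $E$-dynamical system.  Then $\Gamma_c(E,r^*\A)$ is a $*$-algebra
\cite[Proposition~4.4]{MW08} with
\[
F*F'(\gamma)=\int_E F(\eta)\alpha_\eta(F'(\eta\inv\gamma))
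\,d\lambda^{r(\gamma)}(\eta),\qquad
F^*(\gamma)=\alpha_\gamma(F(\gamma\inv)^*).
\]
By Fubini's theorem and left invariance, it is a normed $*$-algebra for
\[
\|F\|_I=\sup_{u\in E\unit}\max\Big\{\int_E\|F(\gamma)\|\,d\lambda^u(\gamma),
\int_E\|F(\gamma\inv)\|\,d\lambda^u(\gamma)\Big\}.
\]
As in \cite{BG}, the full crossed product is defined by means of the
$I$-norm decreasing representations; that is,
$A\rtimes_\alpha E:=C^*(\Gamma_c(E,r^*\A))$.

\begin{lem}
\label{lem dense}
Suppose that $\Phi\subset C_c(E)$ has dense span in $C_0(E)$, and that
each compact subset of $E$ lies in $\chi\inv(1)$ for some $\chi\in\Phi$.
Let $\Gamma$ be a subspace of $\Gamma_c(E,r^*\A)$ which is invariant under
pointwise multiplication by $\Phi$ and whose values are dense in every
fibre.  Then $\Gamma$ is dense for the $I$-norm.
\end{lem}

\begin{proof}
The uniform closure of $\Gamma$ is a $C_0(E)$-module.  By (B2), any
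$F\in\Gamma_c(E,r^*\A)$ is therefore a uniform limit of elements
$F_n\in\Gamma$.  If $\chi\in\Phi$ equals $1$ on $\supp F$, then
$\chi F_n\in\Gamma$ and
$\|\chi F_n-F\|_I\le\|\chi\|_I\|F_n-F\|_\infty\to0$.
\end{proof}

\subsection{Blow-ups}

Let $H$ be a groupoid with Haar system $\{\lambda_H^u\}$, and let
$q:Y\to H\unit$ be a continuous open surjection.  The \emph{blow-up} of
$H$ along $q$ is the groupoid
\[
H[Y]:=\{(x,\eta,y)\in Y\times H\times Y: q(x)=r(\eta),\ s(\eta)=q(y)\}
\]
with unit space $Y$ and product $(x,\eta,y)(y,\zeta,z)=(x,\eta\zeta,z)$.
If $\Zb$ is an $H$-space, then $q^*\Zb=Y*\Zb$ is an $H[Y]$-space with
\begin{equation}
\label{eq pull back}
(x,\eta,y)\cdot(y,z)=(x,\eta\cdot z).
\end{equation}
An $H$-map $f$ pulls back to the $H[Y]$-map $q^*f:(y,z)\mapsto(y,f(z))$,
and we identify $q^*(\Zb*\Zb')$ with $q^*\Zb*q^*\Zb'$.  By
Lemma~\ref{lem separable}, $H$-bundles pull back to $H[Y]$-bundles, and an
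$H$-dynamical system $(B,\beta)$ pulls back to an $H[Y]$-dynamical system
$(q^*B,q^*\beta)$.

A \emph{full $q$-system} is a family $\{\mu_u\}_{u\in H\unit}$ of Radon
measures on $Y$ such that $\supp\mu_u=q\inv(u)$ and
$u\mapsto\mu_u(\phi)$ is continuous for every $\phi\in C_c(Y)$.  It
determines a Haar system on $H[Y]$, whose measure at $x$ is
\begin{equation}
\label{eq haar}
F\mapsto\int_H\int_Y F(x,\eta,y)\,d\mu_{s(\eta)}(y)\,d\lambda_H^{q(x)}(\eta).
\end{equation}
Indeed, full support and left invariance are inherited from $\mu$ and
$\lambda_H$.  Continuity in $x$ is clear for products
$\phi(x)g(\eta)\psi(y)$ of compactly supported functions, and follows for
all $F\in C_c(H[Y])$ by the Stone--Weierstrass theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Full corners}
\label{sec corner}

\begin{defn}
A \emph{projection} $e$ on a normed $*$-algebra $\CC$ is a pair of
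commuting, contractive, idempotent linear maps $F\mapsto eF$ and
$F\mapsto Fe$ such that
\[
(eF)^*=F^*e,\qquad e(FF')=(eF)F',\qquad (Fe)F'=F(eF').
\]
We call $F\in\CC$ \emph{$e$-movable} if there are
$F_1,\dots,F_n\in e\CC$ such that
\begin{equation}
\label{eq squares}
F^*F=\sum_l F_l^*F_l.
\end{equation}
\end{defn}

Since $F^*F=(eF)^*(eF)+(F-eF)^*(F-eF)$, a projection is contractive for
the $C^*$-seminorm.  It therefore extends to a projection in the
multiplier algebra of $C^*(\CC)$.  The next proposition contains all the
representation theory that we need.

\begin{prop}
\label{prop corner}
Let $e$ be a projection on a normed $*$-algebra $\CC$, and suppose that
the $e$-movable elements are dense in $\CC$.  Then inclusion induces an
isomorphism of $C^*(e\CC e)$ onto $eC^*(\CC)e$, and this corner is full.
In particular, $C^*(e\CC e)$ is Morita equivalent to $C^*(\CC)$.
\end{prop}

\begin{proof}
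Put $\DD=e\CC e$, $D=C^*(\DD)$ and $C=C^*(\CC)$.  Let $J$ be the closed
span of $CeC$.  If $F$ satisfies \eqref{eq squares}, then $F^*F$ vanishes
in the $C^*$-algebra $C/J$, and hence so does $F$.  Thus $J=C$, and the
corner is full.

Contractive representations of $\CC$ restrict to $\DD$, so
$\|d\|_C\le\|d\|_D$ for $d\in\DD$.  For the opposite inequality, fix a
state $\tau$ of $D$ and define a bounded functional on $\CC$ by
$\rho(F)=\tau(eFe)$.  If $F$ satisfies \eqref{eq squares}, then each
$F_le$ lies in $\DD$, so
\[
\rho(F^*F)=\sum_l\tau\big((F_le)^*(F_le)\big)\ge0.
\]
By density, $\rho$ extends to a positive functional on the Banach
$*$-algebra completion $\overline{\CC}$.

We now apply the classical GNS construction \cite[Chapter~2]{Dix77}.  If
$a\in\CC$ and $\|a\|<1$, the binomial series gives a self-adjoint $b$ in
the unitization of $\overline{\CC}$ with $b^2=1-a^*a$.  Hence
\[
\rho\big((aF)^*(aF)\big)=\rho(F^*F)-\rho\big((bF)^*(bF)\big)\le\rho(F^*F).
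\]
So left multiplication defines a contractive $*$-representation $\pi$ of
$\CC$ on the Hausdorff completion of $\CC$ in the seminorm
$\rho(F^*F)^{1/2}$.  By the definition of $C$ we have
$\|\pi(d)\|\le\|d\|_C$.  For $d\in\DD$, applying $\pi(d)$ to the vector
$d^*$ gives
\[
\tau\big((dd^*)^2\big)\le\|d\|_C^2\,\tau(dd^*)\le\|d\|_C^2\|d\|_D^2.
\]
The supremum of the left side over $\tau$ is $\|d\|_D^4$, so
$\|d\|_D\le\|d\|_C$.  Therefore $D$ is isomorphic to the closure of $\DD$
in $C$, which is $eCe$.  Finally, a $C^*$-algebra is Morita equivalent to
each of its full corners \cite[Example~3.6]{RW98}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Brauer semigroup}
\label{sec brauer}

\begin{defn}[{\cite{KMRW98,BG}}]
\label{def morita}
An \emph{equivariant Morita equivalence} between $E$-dynamical systems
$(A,\alpha)$ and $(B,\beta)$ is an $E$-bundle $\Zb$ together with $E$-maps
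\begin{equation}
\label{eq four}
\A*\Zb\to\Zb,\qquad \Zb*\B\to\Zb,\qquad \Zb*\Zb\to\A,\qquad \Zb*\Zb\to\B
\end{equation}
which, as module actions and inner products, make each Banach space $Z(u)$
an $A(u)$--$B(u)$ imprimitivity bimodule.
\end{defn}

In \cite{BG} only the inner products are required to be equivariant.  This
is the same condition, because it gives
${}_A\langle\gamma\cdot(az),\gamma\cdot w\rangle
={}_A\langle\alpha_\gamma(a)(\gamma\cdot z),\gamma\cdot w\rangle$ for all
$w$, and similarly on the right.  Isomorphic systems are equivalent, as
one sees by taking $\Zb=\A$.

The $C_0(E\unit)$-balanced maximal tensor product $A\otimes_{E\unit}B$ has
fibres $A(u)\otimes_{\max}B(u)$, and $a\otimes b$ is the section
$u\mapsto a(u)\otimes b(u)$ \cite[Lemma~2.4]{EW98}.  The \emph{Brauer
semigroup} $S(E)$ of \cite[Section~4]{BG} is the monoid of equivariant
Morita equivalence classes $[A,\alpha]$ with product
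\[
[A,\alpha][B,\beta]=[A\otimes_{E\unit}B,\alpha\otimes\beta].
\]
Its identity is the class of the trivial bundle $E\unit\times\mathbb{C}$.

The following result is deduced from the equivalence theorem in
\cite[Section~9.1]{MW08}.  We obtain it from
Proposition~\ref{prop corner}, using a familiar piece of functional
calculus (compare \cite[1.7.2]{Dix77} and \cite[Section~2]{Bro77}).

\begin{prop}
\label{prop class}
Suppose that $E$ has a Haar system and that $[A,\alpha]=[B,\beta]$ in
$S(E)$.  Then $A\rtimes_\alpha E$ and $B\rtimes_\beta E$ are Morita
equivalent.
\end{prop}

\begin{proof}
Let $\Zb$ implement the equivalence, and form the linking $C^*$-algebras
\cite[Section~3.2]{RW98}
\[
L(u)=\begin{pmatrix}A(u)&Z(u)\\ \widetilde{Z(u)}&B(u)\end{pmatrix}.
\]
Give their union $\Lb$ the topology of $\A*\Zb*\Zb*\B$.  The algebraic
operations and the entrywise action of $E$ are continuous.  The sum
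$\|t\|_1$ of the norms of the entries of $t\in\Lb$ satisfies
$\|t\|\le\|t\|_1\le4\|t\|$.  This gives axiom (d), and shows that
$\|t\|=\inf_n\|(t^*t)^n\|_1^{1/(2n)}$ is upper semicontinuous.  Axiom (b)
follows from Lemma~\ref{lem open}.  Thus $\Lb$ defines an $E$-dynamical
system.

Let $\CC=\Gamma_c(E,r^*\Lb)$.  Pointwise multiplication by
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ or by
$\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$ is a projection
$e$ on $\CC$, and the normed $*$-algebra $e\CC e$ is $\Gamma_c(E,r^*\A)$
or $\Gamma_c(E,r^*\B)$, respectively.  By Proposition~\ref{prop corner} it
suffices to show that in either case the $e$-movable elements are dense.

For $a\in L=\Gamma_0(E\unit,\Lb)$ and $F\in\CC$, put
$(aF)(\gamma)=a(r(\gamma))F(\gamma)$.  Then
\begin{equation}
\label{eq multiplier}
\|aF\|_I\le\|a\|\|F\|_I\quad\text{and}\quad (aF)^**(aF)=F^**(a^*aF).
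\end{equation}
Since $Z(u)$ is an imprimitivity bimodule, $L(u)eL(u)$ has dense span in
$L(u)$.  By (B1) and Lemma~\ref{lem dense} with $\Phi=C_c(E)$, the finite
sums $F=\sum_l b_l^*F_l'$ with $b_l\in eL$ and $F_l'\in\CC$ are dense in
$\CC$.  Given such an $F$ and $\delta>0$, set
\[
h=\sum_l b_l^*b_l,\qquad a_l=b_l(\delta+h)^{-1/2}\in eL,\qquad
c=h^{1/2}(\delta+h)^{-1/2}\in L.
\]
Then $c^2=\sum_l a_l^*a_l$, so \eqref{eq multiplier} gives
$(cF)^**(cF)=\sum_l(a_lF)^**(a_lF)$.  Thus $cF$ is $e$-movable.  Moreover
$0\le c\le1$, so
\[
\|(1-c)b_l^*\|^2\le\|(1-c)^2h\|\le\|(1-c^2)h\|\le\delta.
\]
Hence $cF\to F$ in the $I$-norm as $\delta\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Theorem}
\label{sec main}

Let $G$ and $H$ be groupoids with Haar systems $\{\lambda_G^v\}$ and
$\{\lambda_H^u\}$, and let $X$ be a $(G,H)$-equivalence
\cite[Definition~2.1]{MRW87}.  Thus $X$ carries commuting free and proper
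actions of $G$ on the left and $H$ on the right, and the structure maps
$r_X:X\to G\unit$ and $s_X:X\to H\unit$ are continuous open surjections
whose fibres are the $H$-orbits and the $G$-orbits, respectively.  The
groupoid
\[
K:=G\ltimes X\rtimes H=\{(\gamma,x,\eta): r(\gamma)=r_X(x),\
s_X(x)=r(\eta)\}
\]
has unit space $X$, product
$(\gamma,x,\eta)(\xi,\gamma\inv x\eta,\zeta)=(\gamma\xi,x,\eta\zeta)$, and
Haar system $\lambda_G^{r_X(x)}\times\delta_x\times\lambda_H^{s_X(x)}$.
An $H$-dynamical system $(B,\beta)$ and a $G$-dynamical system
$(A,\alpha)$ give actions of $K$ on $s_X^*\B$ and $r_X^*\A$ by
\[
(s_X^*\beta)_{(\gamma,x,\eta)}(\gamma\inv x\eta,b)=(x,\beta_\eta(b)),\qquad
(r_X^*\alpha)_{(\gamma,x,\eta)}(\gamma\inv x\eta,a)=(x,\alpha_\gamma(a)).
\]
We can now state the theorem of Brown and Goehle.

\begin{thm}[{\cite[Theorem~5.2]{BG}}]
\label{thm main}
Let $X$ be an equivalence between second countable locally compact
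Hausdorff groupoids $G$ and $H$ with Haar systems, and let
$K=G\ltimes X\rtimes H$.
\begin{enumerate}
\item\label{it H} There is an isomorphism $\upsilon^{X,H}:S(H)\to S(K)$
sending $[B,\beta]$ to $[s_X^*B,s_X^*\beta]$, and the crossed products
$B\rtimes_\beta H$ and $s_X^*B\rtimes_{s_X^*\beta}K$ are Morita
equivalent.
\item\label{it G} There is an isomorphism $\upsilon^{X,G}:S(G)\to S(K)$
sending $[A,\alpha]$ to $[r_X^*A,r_X^*\alpha]$, and the crossed products
$A\rtimes_\alpha G$ and $r_X^*A\rtimes_{r_X^*\alpha}K$ are Morita
equivalent.
\item\label{it both} The composition
$\upsilon^X=(\upsilon^{X,G})\inv\circ\upsilon^{X,H}$ is an isomorphism of
$S(H)$ onto $S(G)$.  Whenever $\upsilon^X([B,\beta])=[A,\alpha]$, the
crossed products $A\rtimes_\alpha G$ and $B\rtimes_\beta H$ are Morita
equivalent.
\end{enumerate}
\end{thm}

We start by removing $G$ from item~\eqref{it H}.  Write $q=s_X$.  The
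measures in the next lemma are those used in \cite{MRW87,Par,SW}.

\begin{lem}
\label{lem blow up}
The formula
\[
\mu_u(\phi)=\int_G\phi(\gamma\inv z)\,d\lambda_G^{r_X(z)}(\gamma),
\qquad z\in q\inv(u),
\]
defines a full $q$-system on $X$.  The map
$(\gamma,x,\eta)\mapsto(x,\eta,\gamma\inv x\eta)$ is an isomorphism of
topological groupoids from $K$ onto $H[X]$.  It carries the Haar system of
$K$ to \eqref{eq haar}, and the action $s_X^*\beta$ to
\eqref{eq pull back}.
\end{lem}

\begin{proof}
The map $(\gamma,z)\mapsto(z,\gamma\inv z)$ from $G\ltimes X$ to
$\{(z,y):q(z)=q(y)\}$ is a continuous proper bijection, and so a
homeomorphism.  Taking $z=x\eta$, we see that the map in the statement is
a homeomorphism.  It visibly preserves products and matches the actions.

By left invariance $\mu_u$ does not depend on $z$, and its support is
$G\cdot z=q\inv(u)$.  For $\phi,\psi\in C_c(X)$, properness shows that
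$\psi(z)\phi(\gamma\inv z)$ has compact support in $G\ltimes X$.
Integrating against the Haar system
$\lambda_G^{r_X(z)}\times\delta_z$ of $G\ltimes X$, we find that
$\psi(z)\mu_{q(z)}(\phi)$ is continuous in $z$.  As $\psi$ is arbitrary
and $q$ is open, $\mu_u(\phi)$ is continuous in $u$.  Finally, computing
$\mu_{s(\eta)}$ with $z=x\eta$ identifies the two Haar systems.
\end{proof}

From now on we identify $K$ with $H[X]$.

\subsection{The map $\upsilon^{X,H}$}

\begin{prop}
\label{prop hom}
The map $\upsilon^{X,H}$ is a well-defined homomorphism of monoids.
\end{prop}

\begin{proof}
Pulling back a bundle $\Zb$ and the four maps \eqref{eq four} does not
change the fibres.  So an equivariant Morita equivalence pulls back to
another, and $\upsilon^{X,H}$ is well defined.  The trivial bundle pulls
back to the trivial bundle.

Let $(A,\alpha)$ and $(B,\beta)$ be $H$-dynamical systems.  The bundles of
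$q^*(A\otimes_{H\unit}B)$ and of $q^*A\otimes_Xq^*B$ both have fibre
$A(q(x))\otimes_{\max}B(q(x))$ at $x$, and $(x,\eta,y)$ acts on both by
$\alpha_\eta\otimes\beta_\eta$.  The sections
\[
x\mapsto\phi(x)a(q(x))\otimes\psi(x)b(q(x)),\qquad
\phi,\psi\in C_0(X),\ a\in A,\ b\in B,
\]
are continuous in both, and span a $*$-algebra with dense values in every
fibre.  By (B3) the two systems coincide.
\end{proof}

\subsection{An isomorphism of Brauer semigroups}

We first invert $q^*$ for spaces with no linear structure.  This is the
familiar descent of spaces along an open surjection.  It will then apply
to all of the algebraic operations at once.

\begin{lem}
\label{lem descent}
\begin{enumerate}
\item\label{it maps} If $\Zb$ and $\Zb'$ are $H$-spaces, then every $K$-map
$q^*\Zb\to q^*\Zb'$ is the pull-back of a unique $H$-map $\Zb\to\Zb'$.
\item\label{it spaces} Every $K$-space $\Wb$ is isomorphic to the pull-back
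of an $H$-space.
\end{enumerate}
\end{lem}

\begin{proof}
For item~\eqref{it maps}, write the given map as
$(x,z)\mapsto(x,f_x(z))$.  Equivariance under $(x,\eta,y)$ says that
$f_x(\eta\cdot z)=\eta\cdot f_y(z)$.  Taking $\eta$ to be a unit shows
that $f_x$ depends only on $q(x)$.  So the $f_x$ define a single
equivariant map $f:\Zb\to\Zb'$, which is continuous by
Lemma~\ref{lem open}.

For item~\eqref{it spaces}, regard $\Wb$ as a space over $H\unit$ via
$q\circ p$, and consider the continuous map
\[
m:X*\Wb\to\Wb,\qquad m(x,w)=(x,q(x),p(w))\cdot w.
\]
Let $\pi:\Wb\to\Zb$ be the quotient map for the equivalence relation
$w\sim m(x,w)$.  Then $q\circ p$ induces a continuous map
$\Zb\to H\unit$.  If $U\subset\Wb$ is open, then $\pi\inv(\pi(U))$ is the
projection of $m\inv(U)$ to $\Wb$, which is open by Lemma~\ref{lem open}.
Hence $\pi$ is open.

A class over $u$ has exactly one representative over each
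$x\in q\inv(u)$.  Thus $\Theta(w)=(p(w),\pi(w))$ is a continuous bijection
of $\Wb$ onto $X*\Zb$.  Its inverse is continuous, because
$\Theta\inv\circ(\id\times\pi)=m$ and $\id\times\pi:X*\Wb\to X*\Zb$ is an
open surjection by Lemma~\ref{lem open}.

Use $\Theta$ to move the action of $K$ to $X*\Zb$.  For a unit $u$, the
element $(x,u,y)$ then acts by $(y,z)\mapsto(x,z)$.  Since
\[
(x',\eta,y')=(x',r(\eta),x)(x,\eta,y)(y,s(\eta),y'),
\]
the second coordinate of $(x,\eta,y)\cdot(y,z)$ depends only on $\eta$ and
$z$.  Calling it $\eta\cdot z$, we obtain an action of $H$ on $\Zb$ which
satisfies \eqref{eq pull back}.  By two applications of
Lemma~\ref{lem open}, the map $(x,\eta,y,z)\mapsto(\eta,z)$ is an open
surjection onto $H*\Zb$, so this action is continuous.
\end{proof}

\begin{prop}
\label{prop bijective}
Every $K$-bundle is isomorphic to the pull-back of an $H$-bundle, and
every $K$-dynamical system to the pull-back of an $H$-dynamical system.
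The map $\upsilon^{X,H}$ is bijective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem descent}\eqref{it spaces} we may assume that the given
bundle is, as a $K$-space, the pull-back of an $H$-space $\Zb$.  Its
algebraic operations are $K$-maps, so by
Lemma~\ref{lem descent}\eqref{it maps} they are pulled back from
continuous equivariant operations on $\Zb$.  Since $K$ acts isometrically,
$\|z\|:=\|(x,z)\|$ is independent of $x$ and invariant under $H$.  Thus
$z\mapsto(x,z)$ identifies $Z(q(x))$ with the given Banach space or
$C^*$-algebra over $x$, and axiom (a) holds.

Let $\pi:q^*\Zb\to\Zb$ be the projection, which is an open surjection, and
let $O\subset\Zb$ be open.  Then $p(O)=q(p(\pi\inv(O)))$ is open, which is
(b).  The set $\{z:\|z\|<\epsilon\}$ is the image under $\pi$ of the
corresponding set in $q^*\Zb$, which gives (c).  If $0_{q(x)}\in O$, then
$\pi\inv(O)$ contains a tube over a neighborhood $U$ of $x$, so $O$
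contains a tube over $q(U)$.  This is (d).  Finally, $Z$ is separable by
Lemma~\ref{lem separable}.  This proves the first statement, and shows
that $\upsilon^{X,H}$ is surjective.

Now suppose that the pull-backs of two $H$-dynamical systems $(A,\alpha)$
and $(B,\beta)$ are equivariantly Morita equivalent.  We may take the
implementing $K$-bundle to be $q^*\Zb$ for an $H$-bundle $\Zb$.  By
Lemma~\ref{lem descent}\eqref{it maps}, its module actions and inner
products are pulled back from $H$-maps as in \eqref{eq four}.  These make
$Z(q(x))$ a copy of the imprimitivity bimodule over $x$.  Hence
$[A,\alpha]=[B,\beta]$.
\end{proof}

\subsection{Morita equivalence}

Fix an $H$-dynamical system $(B,\beta)$.  Let $Y=X\sqcup H\unit$, and
extend $q$ to $Y$ by the identity on $H\unit$.  The measures
$\nu_u=\mu_u+\delta_u$ form a full $q$-system on $Y$, and we give $H[Y]$
the resulting Haar system.  (This is the linking groupoid of $K$ and $H$.)
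Let $\CC$ be the convolution algebra of the pull-back of $(B,\beta)$ to
$H[Y]$, with its $I$-norm.  Its elements are the continuous compactly
supported functions with $F(x,\eta,y)\in B(r(\eta))$, and
\begin{align*}
F*F'(x,\eta,y)&=\int_H\int_Y F(x,\zeta,z)\,
\beta_\zeta\big(F'(z,\zeta\inv\eta,y)\big)
\,d\nu_{s(\zeta)}(z)\,d\lambda_H^{q(x)}(\zeta),\\
F^*(x,\eta,y)&=\beta_\eta\big(F(y,\eta\inv,x)^*\big).
\end{align*}

Let $W$ be either of the clopen subsets $X$ and $H\unit$ of $Y$.  The
formulas
\[
(eF)(x,\eta,y)=1_W(x)F(x,\eta,y),\qquad (Fe)(x,\eta,y)=F(x,\eta,y)1_W(y)
\]
define a projection $e$ on $\CC$.  The corner $e\CC e$ is the convolution
algebra of $H[W]$, with the same $I$-norm.  Hence
\begin{equation}
\label{eq corners}
C^*(e\CC e)=\begin{cases}
s_X^*B\rtimes_{s_X^*\beta}K&\text{if } W=X,\\
B\rtimes_\beta H&\text{if } W=H\unit.
\end{cases}
\end{equation}

\begin{lem}
\label{lem squares}
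For either choice of $W$, the $e$-movable elements are dense in $\CC$.
\end{lem}

\begin{proof}
Let $\phi\in C_c(Y)$, and let $f$ be a continuous compactly supported
function on $H*Y=\{(\eta,y):s(\eta)=q(y)\}$ with
$f(\eta,y)\in B(r(\eta))$.  Define $\phi\otimes f\in\CC$ by
\[
(\phi\otimes f)(x,\eta,y)=\phi(x)f(\eta,y).
\]
These elements have dense span.  This follows from (B1) and
Lemma~\ref{lem dense}, where we take $\Phi$ to be the set of functions
$\phi(x)\psi(\eta,y)$ with $\phi\in C_c(Y)$ and $\psi\in C_c(H*Y)$; the
span of $\Phi$ is dense by the Stone--Weierstrass theorem.  We show that
every finite sum $F=\sum_{i=1}^n\phi_i\otimes f_i$ is $e$-movable.

Write $\langle\phi,\phi'\rangle(u)=\int_Y\overline{\phi}\phi'\,d\nu_u$.
The formulas for the operations in $\CC$ give
\begin{equation}
\label{eq gram}
F^**F(x,\eta,y)=\sum_{i,j}\int_H\langle\phi_i,\phi_j\rangle(s(\zeta))\,
\beta_\zeta\big(f_i(\zeta\inv,x)^*f_j(\zeta\inv\eta,y)\big)
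\,d\lambda_H^{q(x)}(\zeta).
\end{equation}
So $F^**F$ depends on the $\phi_i$ only through their Gram matrix
$M(u)=(\langle\phi_i,\phi_j\rangle(u))_{i,j}$, and it depends linearly on
$M$.  The matrix $M(u)$ is positive, is continuous in $u$, and vanishes
off the compact set $\Omega=\bigcup_iq(\supp\phi_i)$.  The same is then
true of $N(u)=M(u)^{1/2}$.

Since $q(W)=H\unit$ and $\supp\nu_u=q\inv(u)$, compactness gives a
nonnegative $k_0\in C_c(W)$ and an $\epsilon>0$ with
$\langle k_0,k_0\rangle\ge\epsilon$ on $\Omega$.  Dividing $k_0$ by
$\max\{\epsilon,\langle k_0,k_0\rangle\circ q\}^{1/2}$, we get
$k\in C_c(W)$ with $\langle k,k\rangle=1$ on $\Omega$.  For
$1\le l\le n$, put
\[
\phi_{li}(x)=k(x)N_{li}(q(x))\quad\text{and}\quad
F_l=\sum_i\phi_{li}\otimes f_i.
\]
Then $F_l\in e\CC$ because $k$ is supported in $W$, and
\[
\sum_l\langle\phi_{li},\phi_{lj}\rangle
=\langle k,k\rangle\sum_l\overline{N_{li}}N_{lj}=M_{ij}.
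\]
Applying \eqref{eq gram} to $F$ and to each $F_l$ yields
$F^**F=\sum_lF_l^**F_l$.
\end{proof}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm main}]
Propositions~\ref{prop hom} and~\ref{prop bijective} show that
$\upsilon^{X,H}$ is an isomorphism.  By Lemma~\ref{lem squares} and
Proposition~\ref{prop corner}, both algebras in \eqref{eq corners} are
Morita equivalent to $C^*(\CC)$, and hence to each other.  This proves
item~\eqref{it H}.

The actions $\eta\cdot x=x\eta\inv$ and $x\cdot\gamma=\gamma\inv x$ make
$X$ an $(H,G)$-equivalence.  The flip
$(\gamma,x,\eta)\mapsto(\eta,x,\gamma)$ identifies $K$ with
$H\ltimes X\rtimes G$ and preserves the Haar systems.  Item~\eqref{it G}
is item~\eqref{it H} for this equivalence.

It follows that $\upsilon^X$ is an isomorphism.  If
$\upsilon^X([B,\beta])=[A,\alpha]$, then
$[r_X^*A,r_X^*\alpha]=[s_X^*B,s_X^*\beta]$ in $S(K)$.
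Item~\eqref{it G}, Proposition~\ref{prop class} and item~\eqref{it H} now
give, in this order, Morita equivalences
\[
A\rtimes_\alpha G\ \sim\ r_X^*A\rtimes_{r_X^*\alpha}K\ \sim\
s_X^*B\rtimes_{s_X^*\beta}K\ \sim\ B\rtimes_\beta H.\qedhere
\]
\end{proof}

\begin{rmk}
Apply the proof of Lemma~\ref{lem descent}\eqref{it spaces} to $s_X^*\B$,
with $r_X$ in place of $q$.  It shows that $\upsilon^X([B,\beta])$ is
represented by the quotient of $s_X^*\B$ by the relation
$(x\eta,b)\sim(x,\beta_\eta(b))$, with $G$ acting by
$\gamma\cdot[x,b]=[\gamma x,b]$.  This is the bundle used in
\cite[Theorem~4.1]{KMRW98}.  So we also recover the fact, proved in
\cite[Section~6]{BG}, that $\upsilon^X$ extends the isomorphism of Brauer
groups constructed there.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AF}
F.~Abadie and D.~Ferraro, \emph{Applications of ternary rings to
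$C^*$-algebras}, arXiv:1612.08476.

\bibitem{AKM}
C.~Antunes, J.~Ko, and R.~Meyer, \emph{The bicategory of groupoid
correspondences}, arXiv:2111.10869.

\bibitem{Bro12}
J.~H. Brown, \emph{Proper actions of groupoids on $C^*$-algebras},
J. Operator Theory \textbf{67} (2012), 437--467.

\bibitem{BG}
J.~H. Brown and G.~Goehle, \emph{The Brauer semigroup of a groupoid and a
symmetric imprimitivity theorem}, arXiv:1206.2064.

\bibitem{BGW}
J.~H. Brown, G.~Goehle, and D.~P. Williams, \emph{Groupoid equivalence and
the associated iterated crossed product}, arXiv:1206.2066.

\bibitem{Bro77}
L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of
$C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{BHM1}
A.~Buss, R.~Holkar, and R.~Meyer, \emph{A universal property for groupoid
$C^*$-algebras. I}, arXiv:1612.04963.

\bibitem{BHM2}
\bysame, \emph{A universal property for groupoid $C^*$-algebras. II. Fell
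bundles}, arXiv:2604.04397.

\bibitem{CDW}
Y.~C. Chung, A.~Delf\'{\i}n, and Z.~Wang, \emph{Morita equivalence for
$L^p$-operator algebras associated with \'etale groupoids},
arXiv:2609.39031.

\bibitem{Com84}
F.~Combes, \emph{Crossed products and Morita equivalence}, Proc. London
Math. Soc. (3) \textbf{49} (1984), 289--306.

\bibitem{Dix77}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{EW98}
S.~Echterhoff and D.~P. Williams, \emph{Crossed products by
$C_0(X)$-actions}, J. Funct. Anal. \textbf{158} (1998), 113--151.

\bibitem{aHRW00}
A.~an Huef, I.~Raeburn, and D.~P. Williams, \emph{An equivariant Brauer
semigroup and the symmetric imprimitivity theorem}, Trans. Amer. Math.
Soc. \textbf{352} (2000), 4759--4787.

\bibitem{KMRW98}
A.~Kumjian, P.~S. Muhly, J.~N. Renault, and D.~P. Williams, \emph{The
Brauer group of a locally compact groupoid}, Amer. J. Math. \textbf{120}
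(1998), 901--954.

\bibitem{KRW96}
A.~Kumjian, I.~Raeburn, and D.~P. Williams, \emph{The equivariant Brauer
groups of commuting free and proper actions are isomorphic}, Proc. Amer.
Math. Soc. \textbf{124} (1996), 809--817.

\bibitem{Lan95}
E.~C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note
Series, vol.~210, Cambridge University Press, 1995.

\bibitem{LeG99}
P.-Y. Le Gall, \emph{Th\'eorie de Kasparov \'equivariante et
groupo\"{\i}des. I}, $K$-Theory \textbf{16} (1999), 361--390.

\bibitem{MRW87}
P.~S. Muhly, J.~N. Renault, and D.~P. Williams, \emph{Equivalence and
isomorphism for groupoid $C^*$-algebras}, J. Operator Theory \textbf{17}
(1987), 3--22.

\bibitem{MW08Fell}
P.~S. Muhly and D.~P. Williams, \emph{Equivalence and disintegration
theorems for Fell bundles and their $C^*$-algebras}, Dissertationes Math.
\textbf{456} (2008), 1--57.

\bibitem{MW08}
\bysame, \emph{Renault's equivalence theorem for groupoid crossed
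products}, New York J. Math. Monographs \textbf{3} (2008), 1--87.

\bibitem{Par}
W.~Paravicini, \emph{Induction for Banach algebras, groupoids and
$\mathrm{KK}^{\mathrm{ban}}$}, arXiv:0902.4199.

\bibitem{Rae88}
I.~Raeburn, \emph{Induced $C^*$-algebras and a symmetric imprimitivity
theorem}, Math. Ann. \textbf{280} (1988), 369--387.

\bibitem{RW98}
I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and
continuous-trace $C^*$-algebras}, Math. Surveys and Monographs, vol.~60,
Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Rie74}
M.~A. Rieffel, \emph{Induced representations of $C^*$-algebras}, Adv.
Math. \textbf{13} (1974), 176--257.

\bibitem{SW}
A.~Sims and D.~P. Williams, \emph{Renault's equivalence theorem for
reduced groupoid $C^*$-algebras}, arXiv:1002.3093.

\bibitem{Wil07}
D.~P. Williams, \emph{Crossed products of $C^*$-algebras}, Math. Surveys
and Monographs, vol.~134, Amer. Math. Soc., Providence, RI, 2007.

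\end{thebibliography}

\end{document}
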